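\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ld}{\operatorname{Ld}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\p}{\partial}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Pd}{\Psi_{\mathrm d}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\begin{document}

\title[The zeta determinant and the vacuum amplitude]{The zeta determinant of the Klein--Gordon operator and the vacuum amplitude on non-stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Klein--Gordon operators $P$ with smooth time-dependent metric, connection and potential, which are ultrastatic at early and late times. The Cauchy surface is either compact or Euclidean outside a compact set. We define $\det(P-i0)$ from the spectral complex powers of $P$ and prove the Schwinger--DeWitt formula: $\det(P-i0)^{-1/2}$ is the vacuum-to-vacuum amplitude of a unitary scattering operator. Its modulus is the one dictated by particle creation, and its phase satisfies Bogoliubov's causality condition exactly. The result holds in every dimension, with no smallness or analyticity assumption. The proof rests on an exact factorization of $P+\mu$ which is uniform in $\mu$ up to the real axis.
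\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}

The response of a quantum field to a classical background is usually computed from the formula
\begin{equation}\label{SD}
\langle \mathrm{out}\,|\,\mathrm{in}\rangle=\det(P-i0)^{-1/2},
\end{equation}
where $P$ is the Klein--Gordon operator of the background. It goes back to Schwinger \cite{Sch} and DeWitt \cite{DeW}. Dowker--Critchley \cite{DC} and Hawking \cite{Haw} proposed to read the right-hand side as a zeta determinant. Its modulus should give the probability that no particle is created, and its phase should describe vacuum polarization \cite[Ch.~6]{BD}.

For general time-dependent metrics, \eqref{SD} has to our knowledge remained a formal identity. The left-hand side exists \cite{Wald,Dim,FNW}, but only up to an undetermined phase. The right-hand side is the determinant of a hyperbolic operator whose spectrum is the real line. Passing to a Riemannian metric has a direct justification for static backgrounds, but these create no particles. The problem is thus to define the determinant, to show that its modulus is correct, and to show that its phase is causal.

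A spectral approach became available with the work of Dang--Wrochna \cite{DW}. They define $(P-i\varepsilon)^{-s}$ by functional calculus and study it through the resolvent, which they show to be a Feynman inverse uniformly in the spectral parameter. The residues they obtain are local invariants. The determinant is not local, and it depends on the smoothing terms that a parametrix discards. In this paper we use their idea to solve the problem above for bosonic fields.

Let $M=\R\times Y$ have dimension $n=d+1\geq2$ and metric $g=-N^2dt^2+h_t$. Let $E$ be a real vector bundle with a fiber metric, a metric connection $\nabla$ and a symmetric potential $V$. Charged fields are included by forgetting the complex structure. We identify the fibers along each line $\R\times\{y\}$ by parallel transport, and let
\[
P=-g^{jk}\nabla_j\nabla_k+V
\]
act on the complexification of $E$. All data are smooth, and we assume the following.
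\begin{enumerate}
\item[(H1)] Either (a) $Y$ is closed, or (b) $Y=\R^d$, and for $|y|$ larger than a fixed constant $g$ is the Minkowski metric, $\nabla$ is trivial and $V=m^2>0$.
\item[(H2)] There are $t_-<t_+$ and $\delta>0$ such that for $\pm(t-t_\pm)>-\delta$ we have $N=1$ and the data do not depend on $t$. There $P=\p_t^2+a_\pm$, and we assume $a_\pm\geq c>0$.
\end{enumerate}
In case (a), every globally hyperbolic spacetime with compact Cauchy surface and ultrastatic ends has such a splitting, see Appendix \ref{app}. Case (b) contains the compactly supported perturbations of Minkowski space for which $dt$ is timelike: it suffices to straighten the gradient flow of $t$.

For $\varepsilon>0$ let $\kappa[P]=\operatorname{tr}(P-i\varepsilon)^{-s}(x,x)\,d\mathrm{vol}_g$, with the principal branch of the power. Let $P_\pm=\p_t^2+a_\pm$ on $\R\times Y$. In case (b) let $P_\infty$ be the free operator of mass $m$, and in case (a) put $\kappa[P_\infty]=0$. We set
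\begin{equation}\label{zeta}
\zeta_\varepsilon(s)=\int_{t_-\leq t\leq t_+}\big(\kappa[P]-\kappa[P_\infty]\big)+\sum_\pm\int_{\pm(t-t_\pm)>0}\big(\kappa[P]-\kappa[P_\pm]\big).
\end{equation}

The two ends define vacuum states on the Weyl algebra of real solutions of $Pu=0$. Let $(\mathcal F_\pm,\Omega_\pm)$ be their Fock spaces and vacuum vectors. A \emph{scattering operator} is a unitary $S:\mathcal F_-\to\mathcal F_+$ which intertwines the two representations. It is unique up to a phase. We denote by $\beta$ the Bogoliubov coefficient mixing positive and negative frequencies, see \eqref{bog}.

\begin{theorem}\label{main1}
Assume (H1) and (H2). Then $P$ is essentially self-adjoint. The integrals \eqref{zeta} converge absolutely for $\Re s>2d+1$, and $\zeta_\varepsilon$ extends meromorphically to $\mathbb C$. It is regular at $0$, and near $0$ it converges uniformly to a limit $\zeta$ as $\varepsilon\to0^+$. Put $\log\det(P-i0)=-\zeta'(0)$. Then
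\begin{equation}\label{modulus}
\boxed{\,|\det(P-i0)|^2=\det(1+\beta^*\beta),\,}
\end{equation}
and there is exactly one scattering operator $S(P)$ such that
\begin{equation}\label{amplitude}
\boxed{\,\langle\Omega_+,S(P)\Omega_-\rangle=e^{\zeta'(0)/2}=\det(P-i0)^{-1/2}.\,}
\end{equation}
\end{theorem}

Thus the effective action $W=-\frac i2\zeta'(0)$ satisfies $\Im W=\frac14\Tr\log(1+\beta^*\beta)$, with no correction from the regularization. Equation \eqref{amplitude} selects a phase, and our second result shows that it has the property required of the physical one.

\begin{theorem}\label{main2}
Let $P_{fp}$, $f,p\in\{1,2\}$, be four operators satisfying (H1) and (H2), with $t_-<0<t_+$. Suppose that for some $\delta>0$ the data depend only on $f$ for $t>-\delta$, and only on $p$ for $t<\delta$. Then
\begin{equation}\label{causal}
\boxed{\,S(P_{22})=S(P_{21})\,S(P_{11})^{-1}\,S(P_{12}).\,}
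\end{equation}
In case (a), the slice $\{t=0\}$ can be any smooth spacelike Cauchy surface between the two ends.
\end{theorem}

For perturbations $k_+$ and $k_-$ of a metric, supported in the future and in the past of that surface, \eqref{causal} is Bogoliubov's condition $S(g+k_++k_-)=S(g+k_+)S(g)^{-1}S(g+k_-)$. We also prove that the determinant is smooth in the background and obeys Schwinger's variational principle, see Proposition \ref{variation}.

\begin{remark}
Definition \eqref{zeta} does not involve the foliation between the slices $\{t=t_\pm\}$. Hence $S(P)$ is covariant under diffeomorphisms and gauge transformations preserving these slices (and equal to the identity for large $|y|$ in case (b)). Any other causal choice differs from ours by phases $\theta$ with $\theta_{22}-\theta_{21}-\theta_{12}+\theta_{11}\in2\pi\mathbb Z$. This is the additivity satisfied by local counterterms.
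\end{remark}

\subsection{Structure of proof}

Complex powers are integrals of $(P+\mu)^{-1}$ over non-real $\mu$, whereas unitarity is a statement about real $\mu$. To connect the two, we control the resolvent on the closed quadrant
\[
Q=\{\Re\mu\geq0,\ \Im\mu\leq0\},
\]
whose real boundary lies in the spectrum of $-P$. The steps are as follows.
\begin{enumerate}
\item In \S\ref{s:calc} we reduce $P+\mu$ to $\p_t^2+q(t,\mu)$ and recall a regularized trace for operators with parameter on $Y$.
\item In \S\ref{s:fact} we factorize $\p_t^2+q$ exactly, in two ways adapted to the two ends. The factors are pseudo-differential with parameter on all of $Q$.
\item In \S\ref{s:zeta} we show that, modulo commutators, the equal-time Feynman propagator is a total time derivative plus a term that sees only one end. Rotating the contour to the real axis then gives a closed formula for the determinant.
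\item In \S\ref{s:vac} we recognize this formula as the scalar product of two unit vectors, one built from the past of a slice and the other from its future. Both theorems follow.
\end{enumerate}

\subsection{Bibliographical remarks}

Essential self-adjointness of Klein--Gordon operators was proved in various settings by Derezi\'nski--Siemssen \cite{DS}, Vasy \cite{Vasy} and Nakamura--Taira \cite{NT}. We include a proof only because it is immediate from our construction. The results of \cite{DW} were extended to perturbations of static spacetimes by Wrochna--Zeitoun \cite{WZ}, to Dirac operators by Dang--Vasy--Wrochna \cite{DVW}, and to other signatures by Sadat Kyaee \cite{Kya}. These works concern the local density and its poles. See Amar \cite{Amar} for recent results on Feynman propagators with stationary ends.

Zeta regularization was compared with point splitting by Moretti \cite{Mor} in Riemannian signature, cf.~Hack--Moretti \cite{HM} for the Lorentzian DeWitt--Schwinger expansion. The phase of the scattering operator in external gauge fields was studied by Scharf--Wreszinski \cite{SW}, Langmann--Mickelsson \cite{LM} and Derezi\'nski \cite{Der}. Variations of the metric are treated perturbatively by Hollands--Wald \cite{HW}. The closest non-perturbative result we know is due to Buchholz--Fredenhagen \cite{BF}. For a class of perturbations of the Minkowski metric, they show by a cohomological argument that causal phases exist. Theorems \ref{main1} and \ref{main2} give a canonical choice of phase and identify it with a spectral invariant.

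Several tools are borrowed. The approximate factorization with parameter is that of \cite[\S3]{DW}, and its use for Hadamard states goes back to Junker \cite{Jun}, cf.~\cite{GOW}. The regularized trace is a variant of those of Melrose \cite{Mel} and Lesch--Pflaum \cite{LP}. Formula \eqref{forman} is a hyperbolic analogue of the formulae of Gelfand--Yaglom \cite{GY} and Forman \cite{For}. Proving such identities by differentiating in the spectral parameter is the method of Burghelea--Friedlander--Kappeler \cite{BFK}. Gaussian vectors are used as in the Riemannian theory of Segal's axioms \cite{Pic}.

\subsection{Remarks on assumptions, outlook}

We do not treat Dirac fields, ends which are only asymptotically static, or operators $a_\pm$ with zero modes. In case (b), causality is proved across the slices of a splitting as in (H1). We also do not compute the local terms by which our stress-energy tensor should differ from the point-split one.

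\section{Operators with parameter}\label{s:calc}

\subsection{Reduction}

Let $\hh$ be the $L^2$ space of half-densities on $Y$ with values in the complexified bundle. We write $\langle\cdot,\cdot\rangle$ for its scalar product, antilinear on the left, and $(\cdot,\cdot)$ for the bilinear pairing. An operator is \emph{symmetric} if it equals its transpose for $(\cdot,\cdot)$.

Substitute $w=N^{-1/2}|h|^{1/4}u$ in the quadratic form of $P+\mu$ and integrate by parts in $t$. The map $u\mapsto Nw$ is unitary onto $L^2(\R;\hh)$, and it turns $P+\mu$ into
\begin{equation}\label{red}
N^{-1}(\p_t^2+q)N^{-1},\qquad q=a(t)+\mu b(t),\quad b=N^2.
\end{equation}
Here $a(t)$ is a real symmetric differential operator with principal symbol $N^2|\eta|^2_{h_t}$, equal to $a_\pm$ in the ends. The symplectic form on solutions becomes $(w_1,\dot w_2)-(\dot w_1,w_2)$. A dot denotes $\p_t$, and a prime on an operator denotes $\p_\mu$.

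\subsection{The calculus}

Let $\Psi^r$ be the classical pseudo-differential operators of order $r$ on $Y$ with parameter $\mu\in Q$ of weight two, cf.~\cite[\S9]{Shu}. Symbols expand in terms homogeneous under $(\eta,\mu)\mapsto(\lambda\eta,\lambda^2\mu)$, and each derivative in $\mu$ lowers the order by two.

In case (a) put $\Pd^r=\Psi^r$. In case (b), a symbol of $\Psi^r$ is by definition the sum of a $y$-independent symbol, its \emph{part at infinity}, and a symbol which is Schwartz in $y$. The latter form an ideal $\Pd^r$. Elements of $\bigcap_r\Pd^r$ are called \emph{residual}. Their kernels are smooth (Schwartz in case (b)) and $O(|\mu|^{-\infty})$ with all derivatives.

Let $H^l_\mu$ be the Sobolev space with weight $(1+|\eta|+|\mu|^{1/2})^l$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Elements of $\Psi^r$ map $H^l_\mu\to H^{l-r}_\mu$ uniformly in $\mu$.
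\item[(F2)] If $B\in\Psi^r$ is elliptic with parameter, and $B$ and its part at infinity are invertible for each $\mu$, then $B^{-1}\in\Psi^{-r}$.
\item[(F3)] For $F\in\Psi^r$ with $r<-d$, let $\Tr F$ be the trace of $F$ minus its part at infinity. It vanishes on commutators of total order $<-d$. It is $O(\langle\mu\rangle^{(r+d)/2})$, as is the $L^1$ norm of the corresponding kernel on the diagonal. As $\mu\to+\infty$, $\Tr F\sim\sum_{j\geq0}c_j\mu^{(r+d-j)/2}$.
\end{enumerate}
For (F2), take a parametrix $C$ with residual errors $R_1=1-CB$, $R_2=1-BC$, and write $B^{-1}=C+R_1C+R_1B^{-1}R_2$.

If $a\geq c>0$ is of Laplace type, then $(a+\mu)^{-1}\in\Psi^{-2}$ by (F2). Integrating the symbol expansion in
\[
(a+\mu)^{-1/2}=\pi^{-1}\int_0^\infty\lambda^{-1/2}(a+\mu+\lambda)^{-1}d\lambda
\]
gives $(a+\mu)^{\pm1/2}\in\Psi^{\pm1}$. We set $\omega_\pm=(a_\pm+\mu)^{1/2}$.

\subsection{Regularized trace and determinant}

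In this subsection $\mu$ is restricted to $[0,\infty)$. For $F\in\Psi^r$ and $2k>r+d$, $k\geq0$, put
\begin{equation}\label{zF}
z_F(s)=\frac{(-1)^k}{\Gamma(s)\Gamma(k+1-s)}\int_0^\infty\mu^{k-s}\,\Tr\p_\mu^kF\,d\mu .
\end{equation}
The integral converges for $\frac{r+d}2+1<\Re s<k+1$, and integration by parts shows that $z_F$ does not depend on $k$. By (F3) the integral continues to $\Re s<k+1$ with simple poles. Because of the factor $1/\Gamma(s)$, the function $z_F$ is regular at $0$. We define
\[
\ell(F)=-\frac{dz_F}{ds}(0),\qquad \Ld B=\ell(B'B^{-1}),
\]
the latter for $B$ invertible in the calculus. We write $F_1\equiv F_2$ if $F_1-F_2$ is a sum of commutators. This relation is preserved by $\p_\mu$.

\begin{lemma}\label{lem:ell}
The functional $\ell$ is continuous on each $\Psi^r$, vanishes on commutators, and satisfies $\ell(F^*)=\overline{\ell(F)}$. Moreover:
\begin{enumerate}
\item $\Ld(B_1B_2)=\Ld B_1+\Ld B_2$ and $\Ld B^*=\overline{\Ld B}$, and $\Ld$ vanishes on non-zero constants.
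\item For a smooth family $B_\lambda$, one has $\p_\lambda\Ld B=\ell\big(((\p_\lambda B)B^{-1})'\big)$.
\item If $R$ is residual then $\ell(R')=\Tr R(0)$. If $B-1$ is residual then $\Ld B=\log\det B(0)$, with the branch continued from $\mu=+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence follows from (F3) and Leibniz's rule. Statements (1) and (2) follow from
\[
(B_1B_2)'(B_1B_2)^{-1}\equiv B_1'B_1^{-1}+B_2'B_2^{-1},\qquad \p_\lambda(B'B^{-1})\equiv((\p_\lambda B)B^{-1})'.
\]
In (3) we have $\Tr F=\psi'$, where $\psi=\Tr R$ or $\psi=\log\det B$ is rapidly decreasing with all derivatives. Since $\int_0^\infty\mu^k\psi^{(k+1)}d\mu=(-1)^{k+1}k!\,\psi(0)$, we get $z_F(s)=-s\psi(0)+O(s^2)$.
\end{proof}

\section{Exact factorization}\label{s:fact}

\subsection{Summary}

We have $\p_t^2+q=(\p_t\mp iA)(\p_t\pm iA)$ if and only if $A^2\pm i\dot A=q$. We first solve this Riccati equation modulo residual terms. We then remove the error using a monotonicity which holds on all of $Q$.

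\subsection{Approximate solutions}

Let $\Delta_t\geq0$ be the connection Laplacian of $(Y,h_t)$ on $\hh$, and put
\[
A^0=N^{1/2}(\Delta_t+m^2+\mu)^{1/2}N^{1/2},
\]
with $m=1$ in case (a). An \emph{approximate solution} on an interval $I$ is a family $A\in A^0+C^\infty(I;\Pd^0)$ such that $A^2-i\dot A-q$ is residual.

\begin{lemma}\label{lem:formal}
There is a symmetric approximate solution on $\R$. On any interval, two approximate solutions differ by a residual family.
\end{lemma}

\begin{proof}
The error of $A^0$ lies in $\Pd^1$. An error $r\in\Pd^{j}$ is reduced to $\Pd^{j-1}$ by subtracting $\frac12(A^0)^{-1}r$, because $A^0$ has scalar principal symbol. Asymptotic summation gives existence. If two approximate solutions differ by $X\in\Pd^j$, then $2A^0X\in\Pd^{j}$, so $X\in\Pd^{j-1}$. This proves uniqueness. The transpose of an approximate solution is another one, so we may symmetrize.
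\end{proof}

\begin{lemma}\label{lem:energy}
Let $B\in A^0+C^\infty(\R;\Psi^0)$. The forward propagator of $\dot w=-iBw$ and the backward propagator of $\dot w=iBw$ are bounded on every $H^l_\mu$, uniformly for $\mu\in Q$ and bounded times. In case (b) the same holds with polynomial weights in $y$. For fixed $\mu$, both equations are well posed in both time directions.
\end{lemma}

\begin{proof}
The spectral theorem gives $\Im A^0\leq0$, hence $\Im B\leq C$ uniformly in $\mu$. For fixed $\mu$, $\Im B$ is bounded. Conjugating $B$ by a Sobolev or polynomial weight changes it by an operator which is bounded uniformly in $\mu$. The usual energy estimates apply, cf.~\cite[\S23.1]{Hor}.
\end{proof}

\subsection{Exact solutions}

\begin{proposition}\label{riccati}
There are symmetric families $A_\pm\in A^0+C^\infty(\R;\Pd^0)$, holomorphic in the interior of $Q$, such that
\begin{equation}\label{ric}
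A_\pm^2\pm i\dot A_\pm=q,\qquad A_\pm=\omega_\pm\ \text{ for }\pm(t-t_\pm)\geq0.
\end{equation}
For each $(t,\mu)$ there is $c>0$ with $\Re\langle f,A_\pm f\rangle\geq c\|f\|_{H^{1/2}}^2$. The operator $A_-(t)$ depends only on the data in the past of $t$, and $A_+(t)$ only on the data in its future. Both depend smoothly on auxiliary parameters in the data.
\end{proposition}

\begin{proof}
We construct $A=A_-$. Time reversal gives $A_+$.

\step{1} Fix $\mu\in Q$. The evolution of $\ddot w+qw=0$ is bounded and invertible on $H^{1/2}\oplus H^{-1/2}$. It is entire in $\mu$, and it preserves the bilinear symplectic form because $q$ is symmetric. Let $\mathcal G_t$ be the space of data at time $t\geq t_-$ of the solutions with $\dot w=i\omega_-w$ at $t_-$. Since $\omega_-$ is symmetric, $\mathcal G_{t_-}$ equals its symplectic annihilator, and hence so does $\mathcal G_t$.

For every solution,
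\begin{equation}\label{flux}
\p_t\Im\langle w,\dot w\rangle=-(\Im\mu)\langle w,bw\rangle\geq0.
\end{equation}
Therefore on $\mathcal G_t$,
\[
\Im\langle w,\dot w\rangle\geq\Re\langle w(t_-),\omega_-w(t_-)\rangle\geq c\big(\|w\|_{H^{1/2}}^2+\|\dot w\|_{H^{-1/2}}^2\big).
\]
It follows that $\|\dot w\|_{H^{-1/2}}\leq C\|w\|_{H^{1/2}}$, so $\mathcal G_t$ is a graph over a closed subspace of $H^{1/2}$. If $f\in H^{-1/2}$ annihilates that subspace, then $(0,f)$ annihilates $\mathcal G_t$. It thus belongs to $\mathcal G_t$, which forces $f=0$.

Hence $\mathcal G_t=\{\dot w=iA(t)w\}$ for a bounded symmetric operator $A(t):H^{1/2}\to H^{-1/2}$ with coercive real part. The map $w(t_-)\mapsto w(t)$ is invertible and holomorphic in $\mu$, so $A(t)$ is holomorphic. All these bounds are locally uniform in $(t,\mu)$.

\step{2} Let $\tilde A$ be a symmetric approximate solution. By Lemma \ref{lem:formal} we may take $\tilde A=\omega_-$ for $t\leq t_-$. Put $r=\tilde A^2-i\p_t\tilde A-q$ and $X=A-\tilde A$. For a solution in $\mathcal G$, the function $v=\dot w-i\tilde Aw=iXw$ satisfies $\dot v+i\tilde Av=rw$ and $v(t_-)=0$. Thus
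\begin{equation}\label{duh}
X(t)=-i\int_{t_-}^t\tilde U(t,\tau)\,r(\tau)\,U(\tau,t)\,d\tau .
\end{equation}
Here $\tilde U$ is the forward propagator of $\dot v=-i\tilde Av$, and $U(\tau,t)$ maps $w(t)$ to $w(\tau)$.

By Lemma \ref{lem:energy}, $X$ maps $H^{1/2}$ to smooth sections (Schwartz sections in case (b)). Since $X$ is symmetric, we can interpolate between this bound and its transpose. We find that $X$ has a smooth (Schwartz) kernel, locally uniformly in $(t,\mu)$. In particular $U$ is the backward propagator of $\dot w=i(\tilde A+X)w$.

\step{3} We now let $|\mu|\to\infty$, with $t$ bounded. Let $\varrho(t)=\int_{t_-}^t\|X(\tau)\|_{\hh\to\hh}\,d\tau$. Lemma \ref{lem:energy} and Gr\"onwall's inequality give $\|U(\tau,t)\|_{\hh\to\hh}\leq Ce^{C\varrho(t)}$. By \eqref{duh},
\[
\dot\varrho\leq C\langle\mu\rangle^{-1}e^{C\varrho},\qquad\varrho(t_-)=0.
\]
So $\varrho\leq1$ for large $|\mu|$, and $U$ is uniformly bounded on $\hh$. Using \eqref{duh} and interpolating again, all seminorms of the kernel of $X$ are $O(|\mu|^{-\infty})$. Consequently the bounds of Lemma \ref{lem:energy} also hold for $U$.

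\step{4} Differentiating \eqref{duh} gives $i\dot X=\tilde AX+XA+r$. This is \eqref{ric}, and it controls the $t$-derivatives of $X$. Let $\p$ be a derivative in $\mu$ or in an auxiliary parameter. Then
\[
\p X(t)=-i\int_{t_-}^tU(\tau,t)^{T}\big((\p\tilde A)X+X(\p\tilde A)+\p r\big)(\tau)\,U(\tau,t)\,d\tau .
\]
The same identity for difference quotients justifies the differentiation. Hence $\p X$ obeys the same bounds as $X$. Higher derivatives solve the same linear equation, with sources made of lower derivatives. By induction, $X$ is residual.
\end{proof}

\section{Complex powers and the determinant}\label{s:zeta}

\subsection{The resolvent}

Put $D=A_++A_-$. It is elliptic with parameter and has coercive real part, so $D^{-1}\in C^\infty(\R;\Psi^{-1})$ by (F2). Let $U_\pm$ be the propagators of $\dot w=\mp iA_\pm w$, and define
\[
G(t,\tau)=iU_\pm(t,\tau)D(\tau)^{-1}\quad\text{for }\pm(t-\tau)\geq0.
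\]
This kernel is continuous at $t=\tau$, and $\p_tG$ jumps there by the identity. By \eqref{ric} it is a fundamental solution of $\p_t^2+q$.

\begin{proposition}\label{resolvent}
The operator $P$ is essentially self-adjoint, and $(P+\mu)^{-1}=NGN$ for $\mu\in Q$ with $\Im\mu<0$. For $\Re s>2d+1$ the kernel of $(P-i\varepsilon)^{-s}$ is continuous, and it is given pointwise by
\begin{equation}\label{power}
\frac{(-1)^k}{\Gamma(s)\Gamma(k+1-s)}\int_0^{-i\infty}\mu^{k-s}\,N(\p_\mu^kG)(\mu-i\varepsilon)N\,d\mu
\end{equation}
for any integer $k$ with $\Re s<k+1<2\Re s-2d$.
\end{proposition}

\begin{proof}
Let $\Im\mu<0$, and let $w\in L^2(\R;\hh)$ solve $\ddot w+qw=0$. Then $w\in C^1(\R;H^{-2})$. By the spectral theorem for $a_+$, square integrability forces $\dot w=-i\omega_+w$ for $t\geq t_+$. The function $v=\dot w+iA_+w$ solves $\dot v=iA_+v$, so it vanishes for all $t$. Likewise $\dot w=iA_-w$. Hence $Dw=0$ and $w=0$. Since $P$ is real, it is essentially self-adjoint.

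The eigenvalue inequality
\begin{equation}\label{damp}
-\Im\sqrt{\lambda+\mu}\geq\frac{|\Im\mu|}{2|\lambda+\mu|^{1/2}},\qquad\lambda>0,
\end{equation}
shows that $Gf\in L^2(\R;\hh)$ for test sections $f$. So $NGN$ is the resolvent. Formula \eqref{power} holds as an operator identity by the beta integral and functional calculus.

We have $\p_\mu^jA_\pm\in\Psi^{1-2j}$. By Duhamel's formula and Lemma \ref{lem:energy}, $\p_\mu^kG(t,\tau)$ maps $H^l_\mu\to H_\mu^{l+k+1}$, uniformly for bounded times. For $k+1\geq2d$, its norm from $H^{-d}$ to $H^d$ is therefore $O(\langle\mu\rangle^{d-(k+1)/2})$. By Sobolev embedding its kernel is continuous and obeys the same bound. For the stated $k$, \eqref{power} converges locally uniformly on $M\times M$.
\end{proof}

\subsection{The trace identity}

On the diagonal, $G(t,t)=iD(t)^{-1}$. For $P_\pm$ the corresponding operator is $i(2\omega_\pm)^{-1}$. Put $\Xi_\pm=D^{-1}-(2\omega_\pm)^{-1}$ in the two ends. Fix $t_0\in[t_-,t_+]$ and define
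\begin{equation}\label{F}
F=(D'D^{-1})(t_0)-\tfrac12\sum_\pm\omega_\pm'\omega_\pm^{-1}+i\int_{t_-}^{t_0}A_-'\,dt+i\int_{t_0}^{t_+}A_+'\,dt\ \in\Psi^{-1}.
\end{equation}

\begin{proposition}\label{traceid}
Let $\mu\in Q$, $\Im\mu\leq-\varepsilon$ and $2k+1>d$. Then
\[
\int_{t_-}^{t_+}\Tr\p_\mu^k\big(bG(t,t)\big)dt+i\sum_\pm\int_{\pm(t-t_\pm)>0}\Tr\p_\mu^k\Xi_\pm\,dt=\Tr\p_\mu^kF .
\]
Moreover, $\|\p_\mu^k\Xi_\pm(t)\|_{\mathrm{tr}}=O_\varepsilon(\langle t\rangle^{-\infty}\langle\mu\rangle^{-\infty})$.
\end{proposition}

\begin{proof}
By \eqref{ric}, $i\dot D=A_-^2-A_+^2=A_-D-DA_+$. Hence
\begin{equation}\label{Dinv}
i\p_tD^{-1}=A_+D^{-1}-D^{-1}A_- .
\end{equation}
Differentiating \eqref{ric} in $\mu$ gives $\pm i\p_tA_\pm'=b-A_\pm A_\pm'-A_\pm'A_\pm$. Therefore
\[
i\p_t(A_+'D^{-1})=bD^{-1}-A_+A_+'D^{-1}-A_+'D^{-1}A_-\equiv bD^{-1}-A_+' .
\]
Together with the analogous computation for $A_-$, this yields
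\begin{equation}\label{key}
\boxed{\,bG(t,t)\equiv iA_\pm'\mp\p_t(A_\pm'D^{-1}).\,}
\end{equation}
Integrate with the lower sign on $[t_-,t_0]$ and with the upper sign on $[t_0,t_+]$. After applying $\Tr\p_\mu^k$, the result is that of $F-\sum_\pm\omega_\pm'\Xi_\pm(t_\pm)$.

In the future end, $A_-$ and $\omega_+$ are both approximate solutions. So $\Xi_+(t_+)$ is residual by Lemma \ref{lem:formal}. There \eqref{Dinv} becomes $i\dot\Xi_+=\omega_+\Xi_++\Xi_+\omega_+$, whence
\[
\Xi_+(t)=e^{-i(t-t_+)\omega_+}\,\Xi_+(t_+)\,e^{-i(t-t_+)\omega_+}.
\]
By \eqref{damp}, $\|e^{-i\tau\omega_+}\omega_+^{-j}\|\leq C_{j,\varepsilon}\langle\tau\rangle^{-j}$ for $\tau\geq0$. Each $\mu$-derivative costs one power of $\tau$. This proves the decay.

Finally $2\omega_+\omega_+'=1$, so $i\Xi_+\equiv-\p_t(\omega_+'\Xi_+)$. The future end thus contributes $\Tr\p_\mu^k(\omega_+'\Xi_+(t_+))$, which cancels the boundary term above. The past end is treated in the same way.
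\end{proof}

\subsection{A formula for the determinant}

\begin{theorem}\label{thm:forman}
The function $\zeta_\varepsilon$ has the analytic properties stated in Theorem \ref{main1}, and
\begin{equation}\label{forman}
\log\det(P-i0)=\Ld D(t_0)-\tfrac12\sum_\pm\Ld\omega_\pm+i\int_{t_-}^{t_0}\ell(A_-')\,dt+i\int_{t_0}^{t_+}\ell(A_+')\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Insert \eqref{power} for $P$, $P_\pm$ and $P_\infty$ into \eqref{zeta}. In case (b), the part at infinity of $bG(t,t)$ is the corresponding operator for $P_\infty$. The resulting integrals converge absolutely, by (F3) between the ends and by the trace norm bound in the ends. Fubini's theorem and Proposition \ref{traceid} give
\[
\zeta_\varepsilon(s)=\frac{(-1)^k}{\Gamma(s)\Gamma(k+1-s)}\int_0^{-i\infty}\mu^{k-s}\,(\Tr\p_\mu^kF)(\mu-i\varepsilon)\,d\mu .
\]
The function $\Tr\p_\mu^kF$ is holomorphic inside $Q$, continuous on $Q$, and $O(\langle\mu\rangle^{n/2-k-1})$. We may therefore rotate the contour to $[0,\infty)$. Comparing with \eqref{zF}, we obtain $\zeta_\varepsilon=z_{F(\cdot-i\varepsilon)}$, which is meromorphic and regular at $0$.

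As $\varepsilon\to0^+$, $F(\cdot-i\varepsilon)\to F$ in $\Psi^{-1}$ on the half-line. Hence $\zeta_\varepsilon\to z_F$ uniformly near $0$, and $-\zeta'(0)=\ell(F)$. This is \eqref{forman}.
\end{proof}

\begin{example}
If $P=\p_t^2+a$ is ultrastatic and $Y$ is closed, \eqref{forman} gives $\det(P-i0)^{-1/2}=e^{-i(t_+-t_-)\mathcal E}$ with $\mathcal E=\frac12\ell(\omega')$. Here
\[
z_{\omega'}(s)=\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)}\Tr a^{\frac12-s}.
\]
So $\mathcal E$ is the Casimir energy $\frac12\Tr a^{1/2}$, defined by zeta regularization.
\end{example}

\section{The vacuum amplitude}\label{s:vac}

\subsection{Gaussian vectors}

From now on $\mu\geq0$, and operators which act in the quantum theory are evaluated at $\mu=0$. Write $A_\pm=B_\pm+iC_\pm$ with $B_\pm,C_\pm$ real and symmetric. By (F2), $B_\pm$ is invertible in the calculus.

We identify solutions with their data at $t_0$. Let $\phi,\pi$ be the canonical fields, smeared with smooth (Schwartz) sections, so that $[\phi(f),\pi(f_1)]=i(f,f_1)$. A symmetric elliptic operator $A$ of order one with coercive real part determines a pure quasi-free state, through the equations
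\begin{equation}\label{ann}
\big(\pi(f)-i\phi(Af)\big)\Psi=0 .
\end{equation}
We refer to \cite{DG} for quasi-free states and their Gaussian realizations.

For any solution $w$, the operator $\pi(w)-\phi(\dot w)$ is conserved. The annihilation operators of the two ends correspond to the solutions with $\dot w=i\omega_\pm w$ there. Hence the in-vacuum is the state \eqref{ann} with $A=A_-(t_0)$, and the out-vacuum is the one with $A=\overline{A_+(t_0)}$. For real $\mu$, both $A_-$ and $\overline{A_+}$ are approximate solutions. By Lemma \ref{lem:formal}, which applies equally on the half-line, they differ by a residual family.

Fix a reference family $A_*$, equal to $A_-(t_0)$ for some background with the same data near $t_0$. Put $B_*=\Re A_*$. Let $\gamma$ be the Gaussian measure on real distributions with covariance $(2B_*)^{-1}$. On $\mathcal H=L^2(\gamma)$, let $\phi$ act by multiplication and put $\pi(f)=-i\p_f+i\phi(A_*f)$. This is the Fock representation of the state of $A_*$, so it is irreducible.

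Let $A$ be symmetric with coercive real part, and suppose that $A-A_*$ is residual. Then
\[
\Psi_A=\exp\big(-\tfrac12(\phi,(A-A_*)\phi)\big)
\]
belongs to $\mathcal H$ and satisfies \eqref{ann}.

\begin{lemma}\label{overlap}
For two such families $A_1$ and $A_2$,
\[
\langle\Psi_{A_1},\Psi_{A_2}\rangle=\exp\big(\tfrac12\Ld B_*-\tfrac12\Ld(\overline{A_1}+A_2)\big).
\]
\end{lemma}

\begin{proof}
Put $K=(2B_*)^{-1/2}(\overline{A_1}+A_2)(2B_*)^{-1/2}$. For every $\mu\geq0$, it lies in the convex set of symmetric trace class perturbations of $1$ with positive definite real part. Gaussian integration gives $\langle\Psi_{A_1},\Psi_{A_2}\rangle=\det K(0)^{-1/2}$, with the branch which is continuous on that set and equals $1$ at the identity. Since $K(\mu)\to1$ in trace norm, this is the branch continued from $\mu=+\infty$. Finally, $\det K=\det\big((2B_*)^{-1}(\overline{A_1}+A_2)\big)$, and Lemma \ref{lem:ell} concludes the proof.
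\end{proof}

\subsection{The determinant as a scalar product}

Define
\begin{align*}
c_-&=\exp\Big(\tfrac14\Ld\omega_--\tfrac14\Ld B_*-\tfrac i2\int_{t_-}^{t_0}\ell(A_-')\,dt\Big),&\Phi_-&=c_-\Psi_{A_-(t_0)},\\
c_+&=\exp\Big(\tfrac14\Ld\omega_+-\tfrac14\Ld B_*-\tfrac i2\int_{t_0}^{t_+}\ell(A_+')\,dt\Big),&\Phi_+&=\overline{c_+}\,\Psi_{\overline{A_+(t_0)}}.
\end{align*}
Once $A_*$ is fixed, $\Phi_-$ depends only on the past of $t_0$, and $\Phi_+$ only on its future.

\begin{proposition}\label{unit}
We have $\|\Phi_\pm\|=1$ and $\langle\Phi_+,\Phi_-\rangle=e^{\zeta'(0)/2}$.
\end{proposition}

\begin{proof}
The second statement follows by comparing Lemma \ref{overlap} with \eqref{forman}.

For real $\mu$, the imaginary part of \eqref{ric} reads $\dot B_\pm=\mp(B_\pm C_\pm+C_\pm B_\pm)$. So $\dot B_\pm B_\pm^{-1}\equiv\mp2C_\pm$, and Lemma \ref{lem:ell} gives
\[
\p_t\Ld B_\pm=\mp2\ell(C_\pm').
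\]
The numbers $\Ld B_\pm$, $\ell(B_\pm')$ and $\ell(C_\pm')$ are real, and $B_\pm(t_\pm)=\omega_\pm$. Integrating in $t$, we find
\[
|c_\pm|^2=\exp\big(\tfrac12\Ld B_\pm(t_0)-\tfrac12\Ld B_*\big).
\]
By Lemma \ref{overlap}, this is the inverse of the squared norm of the corresponding Gaussian vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The analytic statements are Proposition \ref{resolvent} and Theorem \ref{thm:forman}. The unit vectors $\Phi_\pm$ represent the two vacua in the irreducible representation $\mathcal H$. Hence there are unique unitary intertwiners $J_\pm:\mathcal F_\pm\to\mathcal H$ with $J_\pm\Omega_\pm=\Phi_\pm$. By Proposition \ref{unit},
\begin{equation}\label{S}
S(P)=J_+^{-1}J_-
\end{equation}
satisfies \eqref{amplitude}. It is the only such scattering operator, because the amplitude is non-zero.

It remains to prove \eqref{modulus}. For $f\in\hh$, let $w$ be the solution at $\mu=0$ which equals $(2\omega_-)^{-1/2}e^{i(t-t_-)\omega_-}f$ in the past end. The Bogoliubov coefficients are defined by
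\begin{equation}\label{bog}
w=(2\omega_+)^{-1/2}\big(e^{i(t-t_+)\omega_+}\alpha f+e^{-i(t-t_+)\omega_+}\beta f\big),\qquad t\geq t_+ .
\end{equation}
Take $t_0=t_+$, so that $B_+=\omega_+$. By Proposition \ref{unit} and Lemmas \ref{overlap} and \ref{lem:ell},
\[
|\det(P-i0)|^2=\exp\big(\Ld D+\Ld D^*-\Ld\omega_+-\Ld B_-\big)=\det K(0),
\]
where $K=\frac14B_-^{-1}D^*\omega_+^{-1}D$. Indeed, $K-1$ is residual.

Let $Z:\hh\to H^{1/2}$ be the isomorphism $f\mapsto w(t_+)$. Equation \eqref{bog} gives $DZ=(2\omega_+)^{1/2}\alpha$. Conservation of $\Im\langle w,\dot w\rangle$, see \eqref{flux}, gives $Z^*B_-Z=\frac12$ and $\alpha^*\alpha-\beta^*\beta=1$. Therefore $Z^{-1}K(0)Z=\alpha^*\alpha=1+\beta^*\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $t_0=0$. The four backgrounds agree near $t_0$, so by Lemma \ref{lem:formal} we can use the same $A_*$ and $\mathcal H$ for all of them. Then $J_-=J_{-,p}$ depends only on $p$, and $J_+=J_{+,f}$ depends only on $f$. By \eqref{S}, $S(P_{fp})=J_{+,f}^{-1}J_{-,p}$, and \eqref{causal} follows.

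The last assertion follows from Lemma \ref{split}, applied to each past and each future. Changing the splitting does not change $S(P)$, since \eqref{zeta} does not depend on it.
\end{proof}

\subsection{The variational principle}

Gaussian integration shows that $-iG(t_0,t_0)=D(t_0)^{-1}$ is the normalized in-out two-point function:
\[
\frac{\langle\Phi_+,\phi(f)\phi(f_1)\Phi_-\rangle}{\langle\Phi_+,\Phi_-\rangle}=(f,D^{-1}f_1).
\]
Put $\Tr_{\mathrm{ren}}T=\ell(T')$. By Lemma \ref{lem:ell}, this is the ordinary trace at $\mu=0$ when $T$ is residual.

\begin{proposition}\label{variation}
Let $P_\lambda$ be a smooth family satisfying (H1) and (H2), such that $q$ is independent of $\lambda$ outside a compact subset of $\{t_-<t<t_+\}$. Then $\log\det(P_\lambda-i0)$ is smooth in $\lambda$, and
\[
\p_\lambda\log\det(P-i0)=\int\Tr_{\mathrm{ren}}\big((\p_\lambda q)\,G(t,t)\big)\,dt .
\]
\end{proposition}

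\begin{proof}
Smoothness follows from \eqref{forman} and Proposition \ref{riccati}. The proof of \eqref{key}, with $\p_\lambda$ in place of $\p_\mu$, gives
\[
(\p_\lambda q)G(t,t)\equiv i\p_\lambda A_\pm\mp\p_t\big((\p_\lambda A_\pm)D^{-1}\big).
\]
Apply $\Tr_{\mathrm{ren}}$ and integrate in $t$, using $\p_\lambda A_\pm(t_\pm)=0$. By Lemma \ref{lem:ell}(2), the result is the $\lambda$-derivative of \eqref{forman}.
\end{proof}

Suppose that the background is modified outside an open time interval containing the support of $\p_\lambda q$. Then $G(t,t)$ changes on that interval by a residual operator. The variation changes by the ordinary trace against this smooth difference, as it does for point splitting.

\appendix

\section{Adapted time functions}\label{app}

\begin{lemma}\label{split}
Let $\Sigma_0$ and $\Sigma_1$ be compact smooth spacelike Cauchy surfaces of a globally hyperbolic spacetime, with $\Sigma_1\subset I^+(\Sigma_0)$. The closed region between them has a splitting $g=-N^2dt^2+h_t$ in which $t$ is, near each $\Sigma_j$, the signed proper time $\sigma_j$ from $\Sigma_j$ plus a constant.
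\end{lemma}

\begin{proof}
The open region between the surfaces is globally hyperbolic with compact Cauchy surfaces. By \cite{BS} it has a smooth Cauchy time function $\tau$ onto $\R$ with timelike gradient, and $\tau$ is proper.

Choose non-decreasing functions $\chi_j$ with $\chi_j(\sigma)=\sigma$ near $0$, which are locally constant outside a small interval. Extend $\chi_j(\sigma_j)$ by a constant to the rest of the region. The set where $d\chi_0(\sigma_0)=d\chi_1(\sigma_1)=0$ is compact in the open region. Choose a non-decreasing $\chi$, constant near $\pm\infty$, whose derivative is positive on the image of this set under $\tau$.

Then $t=\chi_0(\sigma_0)+\chi(\tau)+\chi_1(\sigma_1)$ has the required form near $\Sigma_0$ and $\Sigma_1$. Its differential is a non-zero combination, with non-negative coefficients, of timelike covectors of the same orientation. So $dt$ is timelike, and the normalized gradient flow of $t$ gives the splitting.
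\end{proof}

\end{document}
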